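\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zl}{\mathbb Z_l}
\newcommand{\Ql}{\mathbb Q_l}
\newcommand{\QZ}{\mathbb Q_l/\mathbb Z_l}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}

\title{On one-cycles of rationally connected fibrations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to Y$ be a fibration in separably rationally connected varieties, with $X$ and $Y$ smooth and projective over a finite field. We prove that the cokernel of the $l$-adic cycle map for one-cycles on $X$ injects into that of $Y$. The base is arbitrary. The only assumption is that the smooth fibres over global function fields have regular projective models. As a consequence, for almost all reductions of a variety defined over a number field, the integral Tate conjecture for one-cycles follows from the same conjecture for the maximal rationally connected quotient.
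\end{abstract}

\bigskip

Let $X$ be a smooth projective geometrically integral variety of dimension $d$ over a finite field $\FF$ of characteristic $p$, with absolute Galois group $G$. Geisser asked whether $CH^i(X)\to CH^i(\bar X)^G$ is onto. Pirutka \cite{P1} showed that it need not be for $i=2$, even for a quadric bundle over the plane. One-cycles may behave better, and they are the cycles that matter for arithmetic. For a prime $l\neq p$, put
$$Z_l(X)=\mathrm{Coker}\,[\,CH_1(X)\otimes\Zl\to H^{2d-2}(X,\Zl(d-1))\,].$$
The \emph{integral Tate conjecture for one-cycles} says that $Z_l(X)=0$. It implies Galois descent for one-cycles modulo homological equivalence. It also implies Colliot-Th\'el\`ene's local-global conjecture for zero-cycles on the generic fibre of any generically smooth fibration of $X$ over a curve \cite{Sa, CT}. For $d=3$, the torsion of $Z_l(X)$ is the quotient of $H^3_{\mathrm{nr}}(X,\QZ(2))$ by its maximal divisible subgroup \cite{CTK}.

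Tian and Xu \cite{TX}, building on \cite{KT} and \cite{T}, have proved the conjecture for separably rationally connected fibrations over a \emph{curve}. Over a surface, there are results for special fibres: conics \cite{PS} and, in codimension two, Severi--Brauer varieties of prime index \cite{P2}.

In this article we treat arbitrary bases. Let $f:X\to Y$ have smooth, separably rationally connected generic fibre, and assume that its smooth fibres over global function fields have regular projective models. We show (section \ref{comp}) that
\begin{center}
the map $f_*:Z_l(X)\to Z_l(Y)$ \emph{is injective}.
\end{center}
The assumption on models holds for fibres of dimension at most two and for quadrics in odd characteristic. Thus quadric bundles, which give the counterexample in codimension two, never create a new failure for one-cycles. The assumption also holds, after a birational modification, for almost all reductions of a fibration defined over a number field (section \ref{appl}). In that setting the conjecture is reduced to non-uniruled varieties. When the maximal rationally connected quotient is a surface, it becomes equivalent to the Tate conjecture for divisors on that surface.

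We do not prove the conjecture for non-uniruled varieties. In particular, the question of Colliot-Th\'el\`ene and Kahn on $H^3_{\mathrm{nr}}$ of an arbitrary threefold \cite[Question 5.4]{CTK} is not settled here.

When $Y$ is a surface, our theorem is a counterpart of the fibration theorem of Harpaz and Wittenberg for zero-cycles over number fields \cite{HW}, and of Voisin's theorem on complex uniruled threefolds \cite{V}. Passing to a surface in order to use the Kummer sequence is an idea of Schoen \cite{Sch}. The blow-ups of Lemma \ref{tube} are N\'eron's dilatations \cite{BLR}.

\section{\large Notation and background}

\subsection{Notation}

We fix $\FF$ and $l$. We denote by $k$ the union of the finite extensions of $\FF$ of degree prime to $l$. It is an infinite perfect field with absolute Galois group $\Zl$. A bar denotes base change to an algebraic closure. A property holds for a \emph{general} member of a linear system if it holds on a dense open set of parameters; such members exist over $k$.

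We use Bertini's theorems on smoothness and irreducibility as in \cite[\S6]{J}. We also use Zariski's lemma \cite[Lemma 2.45]{KM}: a divisorial valuation becomes a divisor after finitely many blow-ups of its successive centres. Recall that a divisorial valuation restricts on a subfield to a trivial or a divisorial valuation.

\subsection{Background on \'etale cohomology}

For a variety $V$ over $\FF$ or $k$, put
$$H^i(V)=H^i_{\text{\'et}}(V,\QZ(1)),\qquad H_2(V)=\mathrm{Hom}(H^3(V),\QZ).$$
The $\Zl$-module $H_2(V)$ is finitely generated, and it is covariant for \emph{all} morphisms. If $V$ is smooth of dimension $d$, Poincar\'e duality identifies it with $H^{2d-2}_c(V,\Zl(d-1))$. The cycle class of a smooth complete curve $C\subset V$ is the image of $1\in H_2(C)=H^0(C,\Zl)$.

\begin{df}
Let $X$ be smooth and projective. A class in $H_2(X)$ is \emph{algebraic} if it comes from $CH_1(X)\otimes\Zl$. We write $H^3(X)^0$ for the subgroup of $H^3(X)$ orthogonal to all curves.
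\end{df}

The algebraic classes form a closed submodule. Hence a class is algebraic if and only if it kills $H^3(X)^0$, and also if and only if it is algebraic modulo $l^n$ for every $n$. The cohomology groups over $k$ coincide with those over any large enough finite subfield of $k$. By restriction and corestriction, a class defined over $\FF$ is algebraic if it becomes so over $k$.

We shall constantly use two facts about a smooth variety $V$.
\begin{itemize}
\item \emph{Purity.} If $T\subset V$ is closed of codimension at least $2$, then $H^3(V)\to H^3(V-T)$ is injective, so $H_2(V-T)\to H_2(V)$ is onto.
\item \emph{Chebotarev.} There are finitely many closed points $z$ such that $H^1(V,\QZ)\to\prod_zH^1(z,\QZ)$ is injective. Indeed, it suffices to detect the finite group $H^1(V,\mathbb Z/l)$.
\end{itemize}

\begin{lem}\label{corr}
Let $V$ be smooth and connected, and let $Y$ be smooth and projective of dimension $e$. Let $\Gamma\in CH^e(V\times Y)$ vanish over the generic point of $V$. Then $\Gamma^*:H^3(Y)\to H^3(V)$ kills $H^3(Y)^0$.
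\end{lem}

\begin{proof}
The cycle $\Gamma$ comes from some $\Gamma'\in CH^{e-1}(D\times Y)$, where $i:D\hookrightarrow V$ is a divisor. By purity we may assume that $D$ is smooth. For $y\in H^3(Y)^0$ we have $\Gamma^*y=i_*\chi$, with $\chi=\Gamma'^*y\in H^1(D,\QZ)$. Let $z$ be a closed point of $D$. Corestriction to the ground field is bijective on $H^1(z,\QZ)$, and it sends $\chi(z)$ to the pairing of $y$ with the one-cycle $\Gamma'_*z$. Thus $\chi(z)=0$ for all $z$, and $\chi=0$.
\end{proof}

\begin{cor}\label{bir}
Let $V$ be smooth, and let $g:V\to W$ and $h:V\to X$ be morphisms to smooth projective varieties, with $g$ birational. If $\alpha\in H_2(V)$ and $g_*\alpha$ is algebraic, then so is $h_*\alpha$. In particular, a birational morphism of smooth projective varieties induces an isomorphism on $Z_l$.
\end{cor}

\begin{proof}
Let $\Gamma\subset W\times X$ be the closure of the graph of $hg^{-1}$. For $x\in H^3(X)^0$ we have $\Gamma^*x\in H^3(W)^0$, and $h^*x=g^*\Gamma^*x$ by Lemma \ref{corr}. Hence $h_*\alpha$ kills $x$. For the last assertion take $h=\mathrm{id}$; surjectivity follows from purity.
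\end{proof}

\subsection{Background on rationally connected varieties}

Let $V$ be smooth, projective and separably rationally connected over an algebraically closed field. Then $V$ is simply connected (Koll\'ar, see \cite{Deb}), and $H^2(V,\Ql(1))$ is spanned by divisors, by the decomposition of the diagonal \cite{BS}. A smooth projective separably rationally connected variety over the function field of a curve over an algebraically closed field has a rational point \cite{GHS, dJS}.

\section{\large Comparison between a fibration and its base}\label{comp}

\begin{df}
A smooth projective morphism $V\to U$ of $\FF$-varieties \emph{satisfies} (R) if the following holds. For every smooth projective connected curve $C$ over $\FF$ and every morphism $\mathrm{Spec}\,\FF(C)\to U$, the variety $V_{\FF(C)}$ is the generic fibre of a flat projective morphism $W\to C$ with $W$ regular.
\end{df}

This property is stable under base change on $U$, and it implies the same property over $k$. The aim of this section is the following result.

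\begin{theo}\label{main}
Let $f:X\to Y$ be a dominant morphism of smooth projective geometrically integral varieties over $\FF$, with $\dim Y\geq1$. Assume that the geometric generic fibre is smooth and separably rationally connected, and that $f$ satisfies {\rm(R)} over some dense open subset of $Y$. Then $f_*:Z_l(X)\to Z_l(Y)$ is injective for every $l\neq p$.
\end{theo}

We deduce it from the case where the base is a curve.

\begin{theo}[Tian--Xu {\cite[Theorem 1.3]{TX}}]\label{TX}
Let $W$ be a smooth projective geometrically integral variety over a finite field of characteristic $p$. Assume that $\bar W$ has a morphism to a smooth projective curve with separably rationally connected general fibres. Then $Z_l(W)=0$ for every $l\neq p$.
\end{theo}

The proof has three stages.
\begin{enumerate}
\item Over a surface, we modify the boundary so that the fibration becomes \emph{smooth}, with affine spaces as its new fibres, while the given class still comes from the modified variety. The base is no longer complete, but it is the complement of finitely many points in a normal projective surface.
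\item We approximate the image of the class by a single complete curve in that base. A Lefschetz argument shows that the class is then approximated by a class supported over this curve.
\item We reduce an arbitrary base to a surface, by an alteration and by hypersurface sections.
\end{enumerate}

For the rest of the section we work over $k$, unless stated otherwise.

\begin{df}
A \emph{family} over a smooth projective geometrically integral variety $Y$ is a smooth projective morphism $\varphi:V\to U$ satisfying (R), with separably rationally connected geometric fibres, where $U=Y-D$ for a nonempty reduced divisor $D$. A \emph{partial model} is a smooth quasi-projective variety $\cX$ containing $V$ as a dense open subset, such that $\varphi$ extends to a morphism $\cX\to Y$.
\end{df}

As $V\to U$ is proper, the \emph{boundary} $E=\cX-V$ is the support of the divisor $\varphi^*D$.

\subsection{Lefschetz squares}

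For a morphism $\varphi:V\to U$ over a separably closed field, let $K(\varphi)$ be the cone of $R\Gamma(U,\mathbb Z/l)\to R\Gamma(V,\mathbb Z/l)$. We call a commutative square
$$\begin{CD} V'@>>>V\\ @V{\varphi'}VV @VV{\varphi}V\\ U'@>>>U\end{CD}$$
a \emph{Lefschetz square} if, geometrically, $H^iK(\varphi)\to H^iK(\varphi')$ is bijective for $i\leq2$ and injective for $i=3$.

\begin{lem}\label{lift}
In a Lefschetz square of $k$-varieties, let $\alpha\in H_2(V)$ and $\beta'\in H_2(U')$ have the same image in $H_2(U)$. Then some $\alpha'\in H_2(V')$ maps to both.
\end{lem}

\begin{proof}
The cone of $K(\varphi)\to K(\varphi')$ has no cohomology in degrees $\leq 2$. By d\'evissage and the Hochschild--Serre spectral sequence, the same holds over $k$ with coefficients $\QZ(1)$. A diagram chase then shows that
$$H^3(U)\to H^3(V)\oplus H^3(U')\to H^3(V')$$
is exact. The lemma is the dual statement.
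\end{proof}

\begin{lem}\label{cover}
Let $U$ be a smooth connected $\bar k$-variety. Let $\cK$ be a complex of sheaves of $\mathbb Z/l$-modules whose cohomology sheaves are finite locally constant, and zero in degrees $<a$. There is a connected finite \'etale cover $\tilde U\to U$ with the following property. If $U'\to U$ is a morphism and $U'\times_U\tilde U$ is connected, then $H^i(U,\cK)\to H^i(U',\cK)$ is bijective for $i\leq a$ and injective for $i=a+1$.
\end{lem}

\begin{proof}
Take a Galois cover which trivializes $\mathcal H^a$ and $\mathcal H^{a+1}$ and kills the finite group $H^1(U,\mathcal H^a)$. The fundamental group of $U'$ surjects onto the group of the cover. So the global sections of the two sheaves do not change, and $H^1(U,\mathcal H^a)\to H^1(U',\mathcal H^a)$ is injective. Conclude by the hypercohomology spectral sequence.
\end{proof}

For a family $\varphi:V\to U$ we have $K(\varphi)=R\Gamma(\bar U,\tau_{\geq2}R\varphi_*\mathbb Z/l)$, compatibly with base change, because the fibres are simply connected. Lemma \ref{cover} applies with $a=2$.

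\subsection{Families over a surface}

\begin{prop}\label{surf}
Let $\varphi:\cX\to S$ be a partial model of a family over a surface $S$, and let $h:\cX\to X$ be a morphism to a smooth projective variety. If $\alpha\in H_2(\cX)$ and $\varphi_*\alpha$ is algebraic, then $h_*\alpha$ is algebraic.
\end{prop}

We begin with a local construction over an algebraically closed field. Suppose that $E$ is smooth. Let $\Gamma\subset\cX$ be a smooth complete irreducible curve, transverse to $E$, which maps birationally onto its image in $S$. Fix $R\geq1$ and $z\in\Gamma\cap E$. Blow up $z$, then the point above $z$ on the strict transform of $\Gamma$, and so on, $R$ times in all. Remove the rest of the boundary from the last exceptional divisor. What remains is an affine space $A_z$.

\begin{lem}\label{tube}
For every large enough $R$, there is a unique sequence of blow-ups of $S$, at the successive points of the branch of $\varphi(\Gamma)$ given by $z$, with the following property. The last exceptional curve, minus the rest of the inverse image of $D$, is an affine line $B_z$; the rational map $\varphi$ is defined and smooth along $A_z$; and it induces a surjective affine-linear map $A_z\to B_z$. The length of the sequence tends to infinity with $R$.
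\end{lem}

\begin{proof}
Choose parameters $s,x_1,\dots,x_n$ at $z$ such that $E=\{s=0\}$ and $\Gamma=\{x=0\}$. Put $x_i=s^Rx_i'$. Then $A_z$ has equation $s=0$ and coordinates $x'_i$. Suppose that $b\in\mathcal O_{\cX,z}$ and that $b|_\Gamma$ vanishes to order at least $j$, with $j<R$. Then $b/s^j$ is regular along $A_z$ and constant on it, and the constant is nonzero if the order is exactly $j$. It follows that
\begin{itemize}
\item[$(*)$] a rational function which is regular at the generic point of $\Gamma$, and whose restriction to $\Gamma$ is regular at $z$, is regular along $A_z$ for large $R$, with constant value equal to that of its restriction at $z$.
\end{itemize}

Blow up $S$ along the branch until it is smooth, separated from the other branches, and transverse to the boundary at a smooth point $Q$ of the boundary. By $(*)$, for large $R$ the map to this surface is defined along $A_z$ and contracts it to $Q$. Let $t$ and $y$ be local equations at $Q$ of the boundary and of the branch. By $(*)$, $t/s$ is a unit along $A_z$, constant on it.

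Write $\varphi^*y=a/b$ with $a,b\in\mathcal O_{\cX,z}$ and $b|_\Gamma\neq0$, of order $j$. We have $a=\sum a_i(s)x_i$ modulo $(x)^2$. The $a_i$ are not all zero, since $\varphi$ is smooth at the generic point of $\Gamma$. Let $c$ be the least of their orders. For $R>c$, the function $a/s^{R+c}$ restricts on $A_z$ to a nonzero linear form in the $x_i'$. Hence so does $y/t^r$, where $r=R+c-j$. After $r$ further blow-ups along the branch, $(t,y/t^r)$ are coordinates along the line $B_z=\{t=0\}$. This proves existence. The sequence is unique because the valuation of $B_z$ is the restriction of that of $A_z$.
\end{proof}

Take the same large $R$ for all $z\in\Gamma\cap E$. The branches then separate before the last step, so all these blow-ups can be performed together and the $B_z$ are disjoint. If $\Gamma$ is defined over $k$, uniqueness shows that the construction descends to $k$. We call it the \emph{modification along} $\Gamma$.

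\begin{proof}[Proof of Proposition \ref{surf}]
\emph{Step 1: preparation.} Let $\cX^c$ be a normal projective compactification of $\cX$ to which $\varphi$ and $h$ extend, and replace $\cX$ by the smooth locus of $\cX^c$. By Zariski's lemma, after blowing up points of $S$ above $D$, no component of $E$ is contracted to a point of $S$. By purity we may remove closed subsets of codimension $2$ from $\cX$, inside $E$. So we may assume that $E$ is smooth and that $\varphi$ is a morphism to the new surface $S$. The class $\varphi_*\alpha$ is still algebraic, by Corollary \ref{bir}. The complement of $\cX$ in $\cX^c$ has codimension at least $2$.

Consider complete intersection curves in $\cX^c$, of a fixed large degree. A general one $\Gamma$ avoids any given subset of codimension $2$. Hence:
\begin{itemize}
\item[(a)] $\Gamma$ is smooth, geometrically irreducible, contained in $\cX$ and transverse to $E$, and it maps birationally onto its image;
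\item[(b)] $\varphi(\Gamma\cap E)$ avoids any given finite subset of $S$;
\item[(c)] $\varphi(\Gamma)$ meets any given closed curve of $U$.
\end{itemize}
For the last point of (a), note that the fibres of $V\to U$ have codimension $2$. A general curve through a point of $V$ therefore meets the fibre through it only at that point, and is not tangent to it. For (c), note that the inverse image of the curve is a divisor. Property (a) also holds for a general curve through finitely many given closed points of $E$, if the degree is large.

\medskip
\emph{Step 2: choice of the modification.} Choose finitely many closed points of $E$ which detect $H^1(E,\QZ)$, and a curve $\Gamma_0$ through them satisfying (a). Fix a modification along $\Gamma_0$. Apply Lemma \ref{tube} also to the geometric generic complete intersection, and spread out. We obtain an integer $\delta$ with the following property: for $\Gamma=\Gamma_0$ and for general $\Gamma$, there is a modification along $\Gamma$ in which the strict transform of $\varphi(\Gamma)$ has self-intersection at least $-\delta$.

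Take $N>\max(\delta,0)$ and choose general curves $\Gamma_1,\dots,\Gamma_N$ one after the other. By (b), the modifications along $\Gamma_0,\dots,\Gamma_N$ take place over disjoint sets of points of $S$. Perform them all, and let $C_i$ be the strict transform of $\varphi(\Gamma_i)$. By (c), any two of the $C_i$ meet. So $H=\sum C_i$ satisfies $H\cdot C_i\geq N-\delta>0$, and $H$ is nef and big. Only finitely many curves have degree zero on $H$. Choose one more general curve $\Gamma_{N+1}$ whose image meets, inside $U$, the $C_i$ and all those curves of degree zero which meet $U$. Modify along it too, and add $C_{N+1}$ to $H$.

Let $S'$ be the resulting projective surface. With $z$ running through the points of the $\Gamma_i\cap E$, put
$$\cX'=V\cup\coprod_zA_z,\qquad \cY=U\cup\coprod_zB_z\subset S',\qquad D'=S'-\cY.$$
We have a morphism $\cX'\to\cX$ and a \emph{smooth} morphism $\varphi':\cX'\to\cY$. The curves $C_i$ lie in $\cY$, and every $B_z$ meets one of them. Thus $H$ is nef and big, and the curves of degree zero on $H$ are exactly the components of $D'$.

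\medskip
\emph{Step 3: the class lifts to $\cX'$.} The divisor $E$ pulls back to $A=\coprod A_z$ with multiplicity one. We get a commutative diagram with exact rows
$$\begin{CD}
H^2(V)@>>>H^1(E,\QZ)@>>>H^3(\cX)@>>>H^3(V)\\
@| @VVV @VVV @|\\
H^2(V)@>>>H^1(A,\QZ)@>>>H^3(\cX')@>>>H^3(V).
\end{CD}$$
The second vertical map is evaluation at the points $z$, so it is injective by the choice of $\Gamma_0$. Hence so is the third. Therefore $\alpha$ comes from some $\alpha'\in H_2(\cX')$. Put $\beta=\varphi'_*\alpha'\in H_2(\cY)=H^2_c(\cY,\Zl(1))$.

\medskip
\emph{Step 4: the cokernel of $\varphi'_*:H_2(\cX')\to H_2(\cY)$ is finite.} The maps $A_z\to B_z$ are affine bundles. By purity, $\varphi'$ induces isomorphisms on cohomology with supports in the boundary. So the relative cohomology of $\varphi'$ is that of $V\to U$, and we have an exact sequence
$$H^2(\cX')\to H^0(U,R^2\varphi_*\QZ(1))\to H^3(\cY)\to H^3(\cX').$$
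The image of $H^0(U,R^2\varphi_*\Ql(1))$ has finite index in the second group. This vector space is spanned by divisors of the generic fibre, and these extend to $\cX'$. Hence the last map has finite kernel, as required.

\medskip
\emph{Step 5: $\beta$ is a limit of Chern classes.} A nef and big line bundle on a projective surface over $\bar\FF$ is semiample (Artin \cite{A}, see \cite[Corollary 0.3]{Ke}). So $H$ defines a contraction $S'\to S''$ onto a normal projective surface, and $\cY=S''-T$ for a finite set $T$. Let $\Pic(S'',T)$ be the group of line bundles with a trivialization on $T$. The Kummer sequence for the sheaf $\ker(\mathbb G_{m,S''}\to\mathbb G_{m,T})$ gives a map
$$c_1:\Pic(S'',T)\to H^2_c(\cY,\Zl(1)).$$
Let $M$ be the closure of its image. The quotient by $M$ is a Tate module, so it is torsion-free. We claim that $\beta\in M$. It suffices to prove this for a nonzero multiple of $\beta$.

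The image of $\beta$ in $H^2(S',\Zl(1))$ is algebraic by Corollary \ref{bir}, and it has degree zero on the components of $D'$. So it is a $\Zl$-combination of line bundles $L$ of degree zero on these components. For such an $L$ and large $b$, the bundle $L+bH$ is nef and big, with the same curves of degree zero as $H$. It is semiample, so a multiple of $L$ comes from $S''$. Finally, the kernel of $H^2_c(\cY,\Zl(1))\to H^2(S',\Zl(1))$ is a quotient of $H^1(D',\Zl(1))$, which is finite by the Weil bounds for curves. The claim follows.

\medskip
\emph{Step 6: conclusion.} Fix $n$. By Step 4 there is a power $m$ of $l$ such that $mH_2(\cY)\subset\varphi'_*(l^nH_2(\cX'))$. By Step 5 there is $(L,\tau)\in\Pic(S'',T)$ with $c_1(L,\tau)\equiv\beta$ modulo $m$. Twist it by the $m$-th power of a sufficiently ample bundle trivialized on $T$. The sections of $L$ whose restriction to $T$ lies in $k\tau$ then have no base point and embed $\cY$. The divisor $C$ of a general such section is a smooth complete geometrically integral curve in $\cY$, with class $c_1(L,\tau)$. Hence
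$$[C]=\varphi'_*\alpha''\quad\text{for some }\alpha''\equiv\alpha'\pmod{l^n}.$$

Let $\cX'_C=\cX'\times_{\cY}C$. It is smooth over $C$, with affine spaces as fibres outside $U$. As in Step 4, the complexes $K(\varphi')$ and $K(\cX'_C\to C)$ can be computed over $U$ and $C\cap U$. By Bertini, the inverse image of $\bar C$ in the cover of Lemma \ref{cover} is connected. So restriction to $C$ is a Lefschetz square, and by Lemma \ref{lift} the class $\alpha''$ comes from $H_2(\cX'_C)$.

Let $W\to C$ be the model given by (R). The birational map $\cX'_C\dashrightarrow W$ is defined outside codimension $2$, and all of $H_2(W)$ is algebraic by Theorem \ref{TX}. By purity and Corollary \ref{bir}, the image of $H_2(\cX'_C)$ in $H_2(X)$ is algebraic. Thus $h_*\alpha$ is algebraic modulo $l^n$, for every $n$.
\end{proof}

\subsection{Families over an arbitrary base}

\begin{prop}\label{high}
Let $\varphi:\cX\to Y$ be a partial model of a family over $Y$. Assume that
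\begin{itemize}
\item[(i)] every component of $E$ dominates a component of $D$;
\item[(ii)] above every component of $D$, some component of $E$ has multiplicity prime to $l$ in $\varphi^*D$.
\end{itemize}
Let $h:\cX\to X$ be a morphism to a smooth projective variety. If $\alpha\in H_2(\cX)$ and $\varphi_*\alpha$ is algebraic, then $h_*\alpha$ is algebraic.
\end{prop}

\begin{proof}
\emph{Step 1: preparation.} By the moving lemma, $\varphi_*\alpha$ is a $\Zl$-combination of curves $Z_i$ meeting $U$. Embed the disjoint union of their normalizations in some $\PP^N$, with $N\geq3$. Replace $\cX$ and $Y$ by their products with $\PP^N$, and $\alpha$ by its image in $\cX\times\{0\}$. The curve $Z_i\times\{0\}$ is rationally equivalent to the embedded normalization of $Z_i$ plus a combination of lines over closed points of $U-\bigcup Z_i$. We may therefore assume that $e=\dim Y\geq3$, and that $\varphi_*\alpha$ is a combination of the components of a \emph{smooth} curve $Z$ with $Z\cap D$ finite.

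Choose a closed subset $T\subset D$, of codimension at least $2$ in $Y$, containing $Z\cap D$ and the singular locus of $D$. Put $\cY=Y-T$ and $D^0=D-T$. By (i) and purity, we may remove from $\cX$ the set $\varphi^{-1}(T)$ and the singular locus of $E$. Let $\psi:E\to D^0$ be the induced map. After enlarging $T$, the sheaves $R^i\psi_*\mathbb Z/l$ are locally constant and commute with all base changes \cite[Th. finitude, 1.9]{D}.

Let $\cK$ be the cone of the map $\mathbb Z/l\to R\psi_*\mathbb Z/l$ given by the multiplicities of the components of $E$ in $\varphi^*D$. By (ii), it has no cohomology in negative degrees. Regard $\varphi$ as a map to $\cY$, and write $\varphi_U$ for $V\to U$. Purity gives a triangle
\begin{equation}\label{tri}
R\Gamma(\bar D^0,\cK)[-2]\to K(\varphi)\to K(\varphi_U)\to.
\end{equation}

\medskip
\emph{Step 2: a Lefschetz square.} Let $S$ be the intersection of $e-2$ hypersurfaces of large degree containing $Z$. A general such $S$ is a smooth geometrically integral surface \cite{AK}. It is transverse to $D^0$ and meets $T$ in finitely many points. It meets each codimension $2$ component of $T$ transversally at some general point. Put $\cS=S-T$, and let $\cX'$ be the smooth locus of the normalization of $\cX_S=\cX\times_YS$. We claim that, for general $S$, the variety $\cX'$ is a partial model of the family induced over $S$, and that $\cX'\to\cS$ and $\cX\to\cY$ form a Lefschetz square.

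First let $S$ be the generic member, over the separable closure $\Omega$ of the function field of the parameter space. Over $Y-Z$, the universal surface is smooth over $Y$. So near the boundary $E_S$, the morphism $\cX_S\to\bar\cX$ is a limit of smooth morphisms. Hence $\cX_S$ is regular, $E_S$ is a regular divisor with the same multiplicities as $E$, and purity holds. We get a triangle like (\ref{tri}) for $\cX_S\to\cS$, compatible with (\ref{tri}), in which $\cK$ is replaced by its restriction to $S\cap D^0$. By Bertini, Lemma \ref{cover} applies to $S\cap U\to\bar U$ and to each component of $\bar D^0$. The five lemma shows that $\cX_S\to\cS$ gives a Lefschetz square.

By purity this remains true if we remove from $\cX_S$ a closed subset of codimension at least $2$ contained in $E_S$. Over the algebraic closure of $\Omega$, the variety $\cX'$ is universally homeomorphic to the complement of such a subset. This proves the claim for the geometric generic member. Normalization and smooth loci spread out, and so does cohomology by \cite[Th. finitude, 1.9]{D}. The claim follows for general $S$. We fix such an $S$ over $k$.

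\medskip
\emph{Step 3: conclusion.} The sequence
$$H^3(Y)\to H^3(\cY)\oplus H^3(S)\to H^3(\cS)$$
is exact. Indeed, let $y\in H^3(\cY)$ and $s\in H^3(S)$ agree on $\cS$. The obstruction to extending $y$ to $Y$ is given by sections of $\QZ(-1)$ on dense smooth open subsets of the codimension $2$ components of $T$. They vanish where $S$ meets these transversally, so they are zero. The extension of $y$ restricts to $s$ by purity.

The class $\varphi_*\alpha\in H_2(Y)$ comes from an algebraic class $\gamma\in H_2(S)$, because $Z\subset S$. Dualizing the sequence, we find $\beta'\in H_2(\cS)$ which maps to $\gamma$ and to the image of $\alpha$ in $H_2(\cY)$. By Lemma \ref{lift}, some $\alpha'\in H_2(\cX')$ maps to $\alpha$ and to $\beta'$. Proposition \ref{surf} applies to $\alpha'$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Choose an affine dense open subset $U\subset Y$ over which $V=f^{-1}(U)\to U$ is a family. Let $\alpha\in H_2(X)$ be such that $f_*\alpha$ is algebraic.

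The components of $X-V$ induce divisorial valuations of $k(Y)$. Choose a projective birational modification of $Y$ on which they are divisors. By Gabber's theorem \cite[Theorem 2.1]{IT}, it is dominated by a smooth projective connected variety $Y_1$ such that $\pi:Y_1\to Y$ is generically finite, of degree $\nu$ prime to $l$. The variety $Y_1$ is geometrically integral, as $k$ has no nontrivial extension of degree prime to $l$. Let $\varphi:V_1\to U_1=Y_1-D_1$ be the pulled-back family.

Let $v$ be the valuation of a component of $D_1$. We claim that $v$ extends to a divisorial valuation of $k(V_1)$ with ramification index prime to $l$. Lifting a transcendence basis of the residue field gives a subfield $K_0\subset k(Y_1)$ on which $v$ is trivial, and over which $k(Y_1)$ has transcendence degree one. By \cite{dJS}, the generic fibre of $\varphi$ has a point over a compositum $K'$ of $k(Y_1)$ with a finite extension of $K_0$. An extension $v'$ of $v$ to $K'$ has ramification index a power of $p$. By N\'eron smoothening \cite[3.1]{BLR}, the fibre over $K'$ has a smooth model at $v'$ with nonempty special fibre. A component of that special fibre gives the required valuation.

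Choose a normal projective compactification $\cX^c$ of $V_1$ with morphisms $q:\cX^c\to X$ and $\varphi:\cX^c\to Y_1$. By Zariski's lemma we may assume that the finitely many valuations just constructed are divisors on it. Let $\cX$ be its smooth locus, minus the boundary components which do not dominate a divisor of $Y_1$. Then $\cX$ satisfies (i) and (ii) of Proposition \ref{high}.

By the choice of $Y_1$, every prime divisor of $\cX^c$ which dominates a divisor of $X$ meets $\cX$. So there is an open subset $X^0\subset X$, with complement of codimension at least $2$, such that $q^{-1}(X^0)\subset\cX$ and $q$ is finite over $X^0$. Lift $\alpha$ to $H_2(X^0)$, and define $\alpha_1\in H_2(\cX)$ by
$$\langle\alpha_1,x\rangle=\langle\alpha,q_*(x|_{q^{-1}(X^0)})\rangle,\qquad x\in H^3(\cX).$$
The image of $\alpha_1$ in $H_2(X)$ is $\nu\alpha$.

The maps $q_*\varphi^*$ and $f^*\pi_*$ from $H^3(Y_1)$ to $H^3(X^0)$ are induced by cycles on $X^0\times Y_1$. Over the generic point of $X^0$, both cycles are the point $\mathrm{Spec}\,(k(X)\otimes_{k(Y)}k(Y_1))$. For $y\in H^3(Y_1)^0$, Lemma \ref{corr} therefore gives
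$$\langle\varphi_*\alpha_1,y\rangle=\langle f_*\alpha,\pi_*y\rangle=0,$$
since $\pi_*y\in H^3(Y)^0$. Thus $\varphi_*\alpha_1$ is algebraic. By Proposition \ref{high}, $\nu\alpha$ is algebraic, and hence so is $\alpha$. \qed

\section{\large Applications}\label{appl}

\subsection{Existence of models}

Resolution of singularities would make (R) automatic. Here are cases where it is available.

\begin{prop}\label{models}
Let $f:X\to Y$ be a dominant morphism of smooth projective varieties over $\FF$, with smooth geometrically integral generic fibre. Then $f$ satisfies {\rm(R)} over a dense open subset of $Y$ in each of the following cases:
\begin{itemize}
\item[(i)] the generic fibre has dimension at most $2$;
\item[(ii)] $p\neq2$ and the generic fibre is a quadric;
\item[(iii)] $f$ is log smooth for some strict normal crossing divisors on $X$ and $Y$.
\end{itemize}
\end{prop}

\begin{proof}
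Case (i) is resolution of singularities in dimension at most $3$ \cite{CP}.

In case (ii), a smooth quadric over $\FF(C)$ extends to a quadric bundle over $C$ with local equations $q_0(x)+tq_1(y)=0$. Here $t$ is a uniformizer, the forms $q_0$ and $q_1$ are nondegenerate modulo $t$, and $q_0$ has positive rank. The singular locus $t=x=q_1=0$ is smooth. The singularity across it is the nondegenerate quadratic cone $q_0(x)+tw=0$, so one blow-up resolves it.

In case (iii), let $U$ be disjoint from the divisor on $Y$, with $f$ smooth over $U$. A point $\mathrm{Spec}\,\FF(C)\to U$ extends to a morphism $C\to Y$. Give $C$ the log structure defined by the inverse image of the divisor. The fine saturated fibre product $X\times_YC$ is log smooth over $C$, hence log regular, and its generic fibre is $X_{\FF(C)}$. A projective regular subdivision of its fan, leaving the regular cones unchanged, gives the model $W$ \cite[10.4]{Ka}.
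\end{proof}

For instance, Theorem \ref{main} holds with no further hypothesis, over any base, if the generic fibre is a smooth conic or a smooth geometrically rational surface. The same is true for a smooth quadric of positive dimension when $p\neq2$.

\begin{cor}\label{dim2}
In the situation of Theorem \ref{main}, suppose that $Y$ is a surface. Then:
\begin{itemize}
\item[(i)] $Z_l(X)$ is torsion-free;
\item[(ii)] every element of $CH_1(\bar X)^G$ has the same class in $H^{2d-2}(\bar X,\Zl(d-1))$ as an element of $CH_1(X)\otimes\Zl$;
\item[(iii)] $Z_l(X)=0$ if and only if the Tate conjecture holds for divisors on $Y$.
\end{itemize}
\end{cor}

\begin{proof}
The Kummer sequence identifies $Z_l(Y)$ with the Tate module of $\Br(Y)$. This group is torsion-free, and it vanishes exactly when the Tate conjecture holds for divisors on $Y$. This gives (i). The cokernel of $f_*:H_2(X)\to H_2(Y)$ is killed by the degree of a multisection, which gives (iii).

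For (ii), lift the invariant class to $H_2(X)$ by the Hochschild--Serre spectral sequence. A multiple of the cycle is defined over $\FF$, and $H^1(\FF,H^{2d-3}(\bar X,\Zl(d-1)))$ is finite by the Weil conjectures. So the lift is torsion in $Z_l(X)$, and (i) applies.
\end{proof}

\subsection{Reduction modulo almost all primes}

We end with the statement for varieties defined over a number field. It carries no hypothesis on models.

\begin{theo}\label{final}
Let $X$ be a smooth projective geometrically integral variety over a number field, and let $Y$ be a smooth projective model of its maximal rationally connected quotient. For all but finitely many places $v$, the following holds for every finite extension $\FF$ of the residue field at $v$ and every prime $l$ invertible in $\FF$:
\begin{itemize}
\item[(i)] $Z_l(X_\FF)$ injects into $Z_l(Y_\FF)$. In particular, the integral Tate conjecture for one-cycles on $Y_\FF$ implies the same conjecture on $X_\FF$.
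\item[(ii)] If $\dim Y\leq2$, then $Z_l(X_\FF)$ is torsion-free. It vanishes if and only if the Tate conjecture holds for divisors on $Y_\FF$.
\end{itemize}
\end{theo}

\begin{proof}
If $Y$ is a point, almost all reductions of $X$ are separably rationally connected, and we apply Theorem \ref{TX} to $X_\FF\times\PP^1$. Assume that $\dim Y\geq1$. By weak toroidalization \cite{ADK}, there are birational morphisms $X'\to X$ and $Y'\to Y$ from smooth projective varieties, such that the quotient map becomes a morphism $f:X'\to Y'$ which is log smooth for strict normal crossing divisors. Its geometric generic fibre is smooth and rationally connected, so it contains a very free rational curve.

These data and properties spread out over a dense open subset of the spectrum of the ring of integers. For $v$ in that subset, Proposition \ref{models}(iii) shows that Theorem \ref{main} applies to $f_\FF$. By Corollary \ref{bir}, $Z_l(X'_\FF)=Z_l(X_\FF)$ and $Z_l(Y'_\FF)=Z_l(Y_\FF)$. This proves (i). Part (ii) follows from Corollary \ref{dim2} if $Y$ is a surface, and from (i) otherwise.
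\end{proof}

The variety $Y$ in Theorem \ref{final} is not uniruled \cite{GHS}. The theorem gives the integral Tate conjecture for one-cycles on almost all reductions of $X$, whatever the dimension of $X$, when $Y$ is an abelian surface or a product of two curves \cite{Ta}, or a K3 surface \cite{MP}. By \cite[Theorem 1.1]{SS}, the same holds for $l>3$ when $Y$ is the cube of the Fermat cubic. In all these cases, let $X_\FF\to B$ be a morphism to a curve with smooth geometrically integral generic fibre. Then that fibre satisfies the $l$-primary part of Colliot-Th\'el\`ene's local-global conjecture for zero-cycles \cite[Proposition 3.2]{CT}.

\end{document}
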